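# Perfect Secrecy and Byzantine Resilience in Arbitrary Gaussian Networks of Untrusted Relays

Claude

*Autonomous unpublished manuscript*

## Abstract

A source and a destination that share no key communicate over a full-duplex Gaussian network of arbitrary topology. An adversary, which may capture relays, listens through $e$ antennas and jams through $b$, with gains unknown to the honest nodes. For every reciprocal network with min-cut rank $d$, we show that the secrecy capacity at power $P$ is
$$[\min\{d,\,2d-e\}-b]^+\cdot\tfrac12\log P+O(1).$$
This rate is achieved with exactly zero leakage, and the relays only amplify and forward. If the attack is too strong to be corrected, the message remains perfectly secret, and the probability of accepting a false message is exponentially small. In particular, in any connected reciprocal network of single-antenna nodes, secrecy from each relay and Byzantine detection together cost a bounded number of bits. We also give bounds for non-reciprocal networks and, under strong secrecy, an explicit rate at every power.

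## I. INTRODUCTION

Perfect secrecy, as defined by Shannon [1], asks that the adversary's observation be independent of the message. Since Wyner [2], most keyless schemes have settled for leakage that vanishes with the block length. A demanding version of the problem arises when the adversary is a relay that the message must pass through.

He and Yener [3] showed that such a relay can be used if the destination jams it. In [4], they allowed the relay to be Byzantine. Combining lattice codes, privacy amplification and algebraic manipulation detection (AMD) codes, they obtained exponentially small leakage and forgery probabilities at a bounded loss in rate. For honest but curious relays, the rate was improved in [5], and line networks were treated in [6]. Vatedka, Kashyap and Thangaraj [7] achieved perfect secrecy with one such relay, by a lattice scheme that requires a rational ratio of channel gains [8].

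The question behind these works is what distrust costs in a general network. Without an adversary, the capacity of a Gaussian network is approximately its min-cut value [9]. With an eavesdropper, there are general achievable rates [10] and matching bounds for special topologies, e.g., [11]. To our knowledge, there has been no matching result for Gaussian networks of arbitrary topology with Byzantine relays.

The main contribution of this work is such a result for all *reciprocal* networks, in which each link has the same gain in both directions. Let $d$ be the smallest rank of a channel matrix across a cut. We prove that the secrecy capacity stays within a constant, independent of $P$, of
$$[\min\{d,\,2d-e\}-b]^+\cdot\tfrac12\log P. \tag{1}$$
Thus the adversary's first $d$ listening antennas cost no degrees of freedom. Each further listening antenna costs one, and so does each jamming antenna.

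The scheme has three parts:

1) Generic linear relaying carries $d$ real streams in each direction at once.
2) From these $2d$ streams we extract a key that is exactly uniform and exactly independent of the adversary's observation. One fixed map does this for all real gains of the adversary, with a bounded loss in rate. This is the main technical step.
3) The key pads the next frame. Any attack then reduces to an additive shift that is independent of the codeword, which an outer code corrects or detects.

Two other lines of work are close to ours. He and Yener studied passive eavesdroppers with unknown, varying gains in the single-hop MIMO and two-way channels [12], [13]. The latter paper also combines key generation with message transmission. In wired networks, Cai and Yeung [14] obtained the secure rate $d-e$, and Yao, Silva, Jaggi and Langberg [15] obtained $d-e-b$ under jamming. Keys sent over backward links are known to help [16], [17]. However, finding the secrecy capacity of a general directed wired network is as hard as the multiple unicast problem [18]. Reciprocity is what makes our bounds meet.

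Section II gives the model, and Section III the outer code. Sections IV and V describe the relaying and secrecy schemes. Section VI contains the main result, and Section VII concludes.

## II. SYSTEM MODEL AND PROBLEM FORMULATION

There are $N$ full-duplex nodes with $M$ antennas in total. Node 1 sends a message $W$ to node 2, and the other nodes are relays. Stacking all antennas, we have
$$Y(t)=HX(t)+Z(t)+J(t). \tag{2}$$
The real $M\times M$ matrix $H$ is known to all nodes, the entries of $Z$ are independent standard Gaussians, and $J$ is injected by the adversary. An honest node computes its signal from its past received signals, its private randomness and, for node 1, the message. There is no shared randomness. After $n$ channel uses, node 2 outputs $\hat W$, which is a message or the rejection symbol $\perp$.

The adversary captures a set $\mathcal T$ of relays, possibly empty. It also fixes an $e\times M$ matrix $G$ whose row space contains the rows of $H$ belonging to the captured antennas. The honest nodes know neither $\mathcal T$ nor $G$. The adversary knows the code and the entire noise sequence $Z$.

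Let $X_h(t)$ be $X(t)$ with the captured entries set to zero. At time $t$, the adversary observes $GX_h(t)$ without noise, and then chooses $X_{\mathcal T}(t)$ and $J(t)$ in any way. In particular, it can compute $Y_{\mathcal T}(t)$. Its *view* consists of its randomness, $Z$ and its observations.

*Definition 1:* An attack is *$b$-limited* if the number $m_{\mathcal T}$ of captured antennas is at most $b$, all $J(t)$ lie in one subspace of dimension at most $b-m_{\mathcal T}$, and
$$\sum_{t=1}^n\left(\|X_{\mathcal T}(t)\|^2+\|J(t)\|^2\right)\le bnP.\qquad\square$$

A rate $R$ is achievable if there are $\beta>0$, $\varepsilon_n\to0$ and a sequence of codes with at least $2^{nR}$ messages such that the following hold.

1) *Reliability.* For every message $w$ and every $b$-limited attack, $\Pr(\hat W\ne w)\le\varepsilon_n$, and each honest antenna has expected average power at most $P$.
2) *Detection.* For every $w$ and every attack, $\Pr(\hat W\notin\{w,\perp\})\le2^{-\beta n}$.
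3) *Perfect secrecy.* For every attack, the distribution of the view is the same for all $w$.

In 1) and 2), the attack may be tailored to $w$. Honest nodes always follow the protocol, but their power is budgeted only for $b$-limited attacks. Let $C_s(P)$ be the supremum of achievable rates.

A *cut* is a set $S$ of nodes with $1\in S$ and $2\notin S$. Let $H_S^{\to}$ be the block of $H$ from $S$ to $S^c$, and $H_S^{\leftarrow}$ the block from $S^c$ to $S$. Define
$$d_1=\min_S\operatorname{rank}H_S^{\to},\quad d_2=\min_S\operatorname{rank}H_S^{\leftarrow},\quad d_{12}=\min_S\left(\operatorname{rank}H_S^{\to}+\operatorname{rank}H_S^{\leftarrow}\right). \tag{3}$$
The network is *reciprocal* if $H=H^T$. Then $d_1=d_2=d$ and $d_{12}=2d$. Unequal powers and noise levels only rescale rows and columns of $H$, so they do not affect (3).

Logarithms are to base 2. The norm of a signal is its Euclidean norm over all antennas and times, and matrices carry the operator norm. The letter $c$ denotes constants that depend only on the network, $e$ and $b$.

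*Remark 1:* One use of the three-node line can be emulated by one uplink use and one downlink use. Our codes therefore apply, at half the rate, to the half-duplex network of [4], with $e=1$ and $b=0$. □

## III. KNOWN CODES FOR ADDITIVE ATTACKS

We first recall the AMD code.

*Theorem 1:* [19, Theorem 2] Let $\mathbb F$ be a finite field whose characteristic does not divide $k+2$. Encode $s\in\mathbb F^k$ as $(s,\,x,\,x^{k+2}+\sum_i s_ix^i)$, with $x$ uniform on $\mathbb F$. For any $s$ and any fixed additive shift, the shifted word is a valid encoding of some $s'\ne s$ with probability at most $(k+1)/|\mathbb F|$.

Following Guruswami and Smith [20], we combine this code with a list-decodable linear code. The list size is bounded by the argument of Zyablov and Pinsker [21].

*Lemma 1:* Let $p$ be a prime not dividing $k+2$, let $\mathcal E\subset\mathbb F_p^{\mu}$ be nonempty, and suppose
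$$\ell=\left\lfloor\frac{\mu-(1+1/k)\log_p|\mathcal E|-1}{k+2}\right\rfloor\ge1.$$
Put $\eta=(k+1)p^{k-\ell}$. There is a stochastic code in $\mathbb F_p^\mu$ with $p^{k\ell}$ messages and the following property. For each message and each random shift $v$ independent of the codeword, the decoder outputs a wrong message with probability at most $\eta$. It fails to output the right message with probability at most $\eta+\Pr(v\notin\mathcal E)$.

*Proof:* Draw a uniform matrix $B$ with $\mu$ columns and $\rho=\lfloor(1+1/k)\log_p|\mathcal E|\rfloor+1$ rows. Any $k+1$ affinely independent points have a common image with probability $p^{-\rho k}$. Since $|\mathcal E|^{k+1}p^{-\rho k}<1$, we can fix $B$ so that this happens for no such points of $\mathcal E$. Each syndrome is then shared by at most $p^k$ points of $\mathcal E$.

Embed $\mathbb F_{p^\ell}^{k+2}$ in $\ker B$ by an $\mathbb F_p$-linear map, and send the AMD codeword. The decoder subtracts each $v'\in\mathcal E$ with the observed syndrome and keeps the valid AMD words. If these carry exactly one message, it outputs that message. Otherwise it rejects.

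The list of residual shifts $v-v'$ depends only on $v$. By Theorem 1, a wrong message survives with probability at most $\eta$. The right message survives whenever $v\in\mathcal E$. ∎

It remains to make the network, under every attack, an additive channel whose shift is independent of its input.

## IV. RELAYING SCHEME

Time is divided into frames of $m+M^2$ channel uses. During the first $m$ uses of a frame, node 1 sends $\sqrt P\,x(t)$ from $d_1$ of its antennas, and node 2 sends $\sqrt P\,y(t)$ from $d_2$ of its antennas. Both are silent afterwards. Let $q=d_1+d_2\le M$ and $\xi=(x,y)$. Let $E$ be the $M\times q$ matrix that places $\xi$ on the chosen antennas.

Relay $v$ is silent in the first use of a frame and then sends $D_vY_v(t-1)$. Let $D$ be block diagonal, with blocks $D_v$ at the relays and zero blocks at nodes 1 and 2.

Define the *nominal* signal $X^0$ by replacing the signal of each captured relay with the one this rule prescribes. Put $J^0=J+H(X-X^0)$. Write a signal $u$ as $\sum_tu(t)z^t$, so that $z$ is a unit delay. Within a frame,
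$$X^0=\sqrt P\,E\xi+zDY,\qquad Y=HX^0+Z+J^0. \tag{4}$$

*Lemma 2:* There are $E$ and $D$, with $\|D\|(1+\|H\|)\le1/(8\sqrt M)$, such that at the end of each frame node 2 can compute $\hat x$ and node 1 can compute $\hat y$ satisfying
$$(\hat x-x,\ \hat y-y)=\Lambda(Z+J^0)/\sqrt P. \tag{5}$$
The linear map $\Lambda$ does not depend on the attack, and $\|\Lambda\|\le c$.

*Proof:* See Appendix A. ∎

*Lemma 3:* For each $G$ there is an $e\times q$ polynomial matrix $\Gamma(z)$ of degree at most $M$ with the following property. The observations and $J^0$ in a frame are functions of $\Gamma\xi$ and the view before that frame. Moreover, the nominal signal $X_R^0$ of all relays satisfies
$$\|X_R^0\|\le\frac{\sqrt P\|\xi\|+\|Z\|+\|X_{\mathcal T}\|+\|J\|}{4\sqrt M}. \tag{6}$$

*Proof:* Let $\Gamma=G\operatorname{adj}(I-zDH)E$. By (4),
$$GX^0=\frac{\sqrt P\,\Gamma\xi}{\det(I-zDH)}+zG(I-zDH)^{-1}D(Z+J^0).$$
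The determinant has constant term 1. Hence $GX^0(t)$ is determined by $\Gamma\xi$, $Z$ and the values of $J^0$ before time $t$. It differs from $GX_h(t)$ by the contribution of $X^0_{\mathcal T}(t)$, which the adversary knows from time $t-1$. The view at time $t$ in turn determines $J^0(t)$. The first claim follows by induction on $t$.

For (6), combine $\|X_R^0\|\le\|D\|(\|H\|\|X\|+\|Z\|+\|J\|)$ with $\|X\|\le\sqrt P\|\xi\|+\|X_R^0\|+\|X_{\mathcal T}\|$. ∎

## V. USING BAND-LIMITED DENSITIES TO PROVIDE PERFECT SECRECY

### A. Key Generation

As in [7], we use a density whose characteristic function has compact support:
$$f(u)=\frac{3}{2\pi}\left(\frac{\sin u}{u}\right)^4.$$
Its variance is $3/4$, and its characteristic function vanishes outside $(-4,4)$.

Let $1\le r\le q-e$ and $\tau=q^2M$. Define the $r\times q$ polynomial matrix $\Phi$ by
$$\Phi_{ji}(z)=i^{\,j-1}z^{2^i\tau}. \tag{7}$$
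For $q=2$ and $r=1$, for example, $(\Phi\xi)(t)=\xi_1(t-2\tau)+\xi_2(t-4\tau)$. Put $\gamma=q(2^q+1)\tau$, and call $\{t:\gamma<t\le m-\gamma\}$ the *window*.

*Theorem 2:* There is $\Delta\in(0,\pi/2]$, depending only on $q$ and $M$, for which the following holds. Let $\xi_i(t)$, $1\le i\le q$, $1\le t\le m$, be independent with density $f$. Let $\kappa$ consist of the values $(\Phi\xi)(t)\bmod\Delta$ for $t$ in the window. Then, for **every** real $e\times q$ polynomial matrix $\Gamma$ of degree at most $M$, $\kappa$ is uniform and independent of $\Gamma\xi$.

The proof needs one supporting result. For a polynomial, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ denote the norms of its coefficient sequence.

*Lemma 4:* If $g\ne0$ is a real polynomial of degree at most $\gamma$, and $k\ne0$ is a Laurent polynomial with integer coefficients, then $\|kg\|_\infty\ge3^{-\gamma}\|g\|_1$.

*Proof:* Write $g=a\prod_\theta(z-\theta)$, so that $\|g\|_1\le|a|\prod_\theta(1+|\theta|)$. The lowest nonzero coefficient of $ak\prod_{|\theta|>1/2}(z-\theta)$ has modulus at least
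$$|a|\prod_{|\theta|>1/2}|\theta|\ \ge\ |a|\prod_{|\theta|>1/2}\frac{1+|\theta|}{3}.$$
Now multiply by the remaining factors one at a time. For $|\theta|\le1/2$ and any Laurent polynomial $u$,
$$\|(z-\theta)u\|_\infty\ge(1-|\theta|)\|u\|_\infty\ge\frac{1+|\theta|}{3}\|u\|_\infty.$$
The lemma follows. ∎

*Proof of Theorem 2:* We first construct a matrix that annihilates $\Gamma$. Keep a maximal set of rows of $\Gamma$ that are independent over $\mathbb R(z)$, and append unit rows until there are $q-r$ independent rows.

Among the maximal minors of this matrix, choose one with the largest $\|\cdot\|_\infty$. Let $\Gamma_1$ be its square submatrix and $\Gamma_2$ the other columns. With rows arranged to match these columns, set
$$K=\frac1{\|\det\Gamma_1\|_\infty}\begin{bmatrix}-\operatorname{adj}(\Gamma_1)\Gamma_2\\ \det(\Gamma_1)I_r\end{bmatrix}.$$
If $r=q$, take $K=I$.

Then $\Gamma K=0$. By Cramer's rule, each entry of $K$ has degree at most $(q-r)M$ and coefficients of modulus at most 1. One $r\times r$ submatrix of $K$ is $\delta(z)I_r$, where $\|\delta\|_\infty=1$.

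Let $F=\Phi K$, and let $V=(i^{\,j-1})$. The Cauchy–Binet formula gives
$$\det F=\sum_{|I|=r}\det(V_I)\;z^{\tau\sum_{i\in I}2^i}\;\det K_I(z).$$
The sums $\sum_{i\in I}2^i$ are distinct, and $\deg\det K_I\le r(q-r)M<\tau$. So different terms involve disjoint sets of powers of $z$. Each Vandermonde determinant $\det V_I$ is a nonzero integer. Therefore
$$\|\det F\|_1\ge\|\delta^r\|_1\ge\max_{|z|=1}|\delta(z)|^r\ge1. \tag{8}$$

Let $\Psi=K\operatorname{adj}F$. Both $\Psi$ and $\det F$ have degree at most $\gamma$. The moduli of all coefficients of $\Psi$ sum to at most some $c_0\ge1$ depending only on $q$ and $M$. Choose
$$\Delta=\frac{\pi}{2c_0\,3^{\gamma}}.$$

We now show that the joint Fourier coefficients of $(\kappa,\Gamma\xi)$ vanish. Let $k(z)=\sum_tk(t)z^{-t}$ be a nonzero row vector with integer coefficients, with $t$ ranging over the window. Let $\lambda(z)$ be any row vector of real Laurent polynomials. Put
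$$u=\frac{2\pi}{\Delta}k\Phi+\lambda\Gamma=\sum_tu(t)z^{-t}.$$
The corresponding Fourier coefficient is $\mathbb E\exp\big(\mathrm i\sum_{t=1}^mu(t)\xi(t)\big)$. It is zero as soon as $|u_i(t)|\ge4$ for some $i$ and some $1\le t\le m$.

Suppose there is no such entry. Since $\Gamma\Psi=0$,
$$u\Psi=\frac{2\pi}{\Delta}\,k\det F. \tag{9}$$
The right side contains only powers $z^{-t}$ with $1\le t\le m-\gamma$. On the left, the coefficient of such a power involves only $u(t),\dots,u(t+\gamma)$, so its entries are smaller than $4c_0$ in modulus. But by (8) and Lemma 4, some coefficient on the right has modulus at least $2\pi3^{-\gamma}/\Delta=4c_0$. This is a contradiction.

Hence the Fourier coefficient is zero for every $k\ne0$ and every $\lambda$. This says that $\kappa$ is uniform and independent of $\Gamma\xi$. ∎

### B. Encoder Construction

Let $r=\min\{d_1,q-e\}$, and assume $r\ge1$ and $P\ge4$. Choose a prime $p\in[\sqrt P/2,\sqrt P]$. We use frames $0,\dots,L$ to send a word $a\in\mathbb F_p^\mu$, where
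$$n=(L+1)(m+M^2),\qquad\mu=Lr(m-2\gamma).$$
Split the word into $a_1,\dots,a_L$, each indexed by $i\le r$ and $t$ in the window.

After frame $j$, the terminals estimate its key $\kappa_j$ by
$$\kappa_j^{(1)}=\Phi(x_j,\hat y_j)\bmod\Delta,\qquad\kappa_j^{(2)}=\Phi(\hat x_j,y_j)\bmod\Delta.$$

All entries of $x_j$ and $y_j$ are drawn independently from $f$, with one exception. For $j\ge1$, $i\le r$ and $t$ in the window, node 1 takes the corresponding entry $s$ of
$$\frac\Delta p\,a_j+\kappa^{(1)}_{j-1}\bmod\Delta. \tag{10}$$
It sets $x_{j,i}(t)=s+\nu\Delta$ with probability $\Delta f(s+\nu\Delta)$, for $\nu\in\mathbb Z$. These probabilities sum to 1 by Poisson summation, since $2\pi/\Delta\ge4$. If $s$ is uniform, the result has density $f$.

Node 2 subtracts $\kappa^{(2)}_{j-1}$ from the corresponding entries of $\hat x_j$, multiplies by $p/\Delta$, rounds, and reduces modulo $p$. By (5), it obtains $a+v$, where
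$$v=\operatorname{round}\big(\Lambda'(Z+J^0)\big)\bmod p. \tag{11}$$
Here $\Lambda'$ is a fixed linear map. We have $\|\Lambda'\|\le c$, because $p\le\sqrt P$, $\Phi$ is a fixed filter, and the errors of each frame affect at most two of the $a_j$.

*Lemma 5:* Under every attack and for every word $a$, each $\xi_j$ has independent entries with density $f$. The joint distribution of the view and $v$ does not depend on $a$.

*Proof:* Let $\mathcal V_j$ consist of the adversary's randomness, $Z$ and $\Gamma\xi_0,\dots,\Gamma\xi_j$. We show by induction that $\xi_j$ has the stated distribution and is independent of $\mathcal V_{j-1}$. This is clear for $j=0$.

If it holds for $j$, Theorem 2 shows that $\kappa_j$ is uniform and independent of $\mathcal V_j$. By (5) and Lemma 3, $\kappa_j^{(1)}-\kappa_j$ is a function of $\mathcal V_j$. So the residues (10) for frame $j+1$ are also uniform and independent of $\mathcal V_j$. This proves the claim for $j+1$.

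It follows that the distribution of $\mathcal V_L$ does not depend on $a$. The view and $v$ are functions of $\mathcal V_L$, by Lemma 3 and (11). ∎

### C. Comparison with Other Secrecy Schemes

In [7], [8], both terminals send lattice points. If the ratio of the gains is irrational, a noiseless relay can recover both points [8]. Our inputs have densities, and (7) combines samples from well-separated times, so the arithmetic of the gains plays no role. Universality over all eavesdropper matrices is known over finite fields through rank-metric codes [24]. Over the reals, a rank condition would not suffice, because the modulus $\Delta$ must be the same for all $G$ and $m$. This uniformity comes from (8) and Lemma 4.

## VI. BYZANTINE DETECTION AND CORRECTION

Lemma 5 provides the channel required by Lemma 1. We next count the shifts that must be corrected.

*Lemma 6:* Let $b\le M$ and fix $L$. There is a set $\mathcal E\subset\mathbb F_p^\mu$ with
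$$\log|\mathcal E|\le n\left(\tfrac b2\log P+c\right)+Mb\log(3\sqrt P) \tag{12}$$
such that $\Pr(v\notin\mathcal E)\to0$ as $m\to\infty$, uniformly over words and $b$-limited attacks. Without an attack, the convergence is exponential.

*Proof:* By Lemma 5 and the law of large numbers in each frame, $\|\xi\|^2\le nM$ and $\|Z\|^2\le2nM$ with probability tending uniformly to 1. On this event, (6) gives $\|J^0\|^2\le cnP$.

All $J^0(t)$ lie in one subspace of dimension $b$. So $J^0(t)=Qg(t)$, where $Q$ has $b$ orthonormal columns and $\|g\|^2\le cnP$. Round the entries of $g$ toward zero to integers, and those of $Q$ toward zero to multiples of $1/\sqrt P$. The results satisfy $\|Qg-Q'g'\|\le c\sqrt n$.

By comparing volumes, a ball of radius $\sqrt{\alpha\nu}$ in $\mathbb R^\nu$ contains at most $(c(1+\alpha))^{\nu/2}$ integer points. Hence there are at most $(cP)^{bn/2}$ choices of $g'$. There are at most $(3\sqrt P)^{Mb}$ choices of $Q'$.

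The rounded vector in (11) lies within $c\sqrt n$ of $\Lambda'(Q'g')$. As $\mu\le Mn$, this leaves at most $2^{cn}$ possibilities for each pair $(Q',g')$. Let $\mathcal E$ consist of all these vectors, reduced modulo $p$.

Without an attack, $J^0=0$. Only the bound on $\|Z\|$ is then needed, and it fails with exponentially small probability. ∎

We can now prove the **main result**.

*Theorem 3:* For every network and all $e,b\ge0$, there is a constant $c$ such that, for all $P\ge1$,
$$C_s(P)\ \ge\ [\min\{d_1,\,d_1+d_2-e\}-b]^+\,\tfrac12\log P-c, \tag{13}$$
$$C_s(P)\ \le\ [\min\{d_1,\,d_{12}-e\}-b]^+\,\tfrac12\log P+c. \tag{14}$$
In particular, every reciprocal network satisfies
$$C_s(P)=[\min\{d,\,2d-e\}-b]^+\,\tfrac12\log P+O(1). \tag{15}$$
The bound (14) holds even if detection is not required and, for a uniform message, $o(n)$ bits may leak.

*Proof:* The bound (14) is proved in Appendix B. For (13), we may assume $r>b$ and $P\ge4$. Send the code of Lemma 1, built for the set of Lemma 6, through the scheme of Section V-B.

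By Lemma 5, the view has the same distribution for every codeword, so secrecy is perfect. The same lemma shows that, for each message, $v$ is independent of the codeword. Lemma 1 therefore bounds the probability of accepting a wrong message by $\eta$ under every attack. Under $b$-limited attacks, the error probability is at most $\eta+\Pr(v\notin\mathcal E)$.

We next check the power. Each terminal antenna uses power at most $3P/4$. Under a $b$-limited attack, each of the four terms in the numerator of (6) has mean square at most $nMP$. Hence $\mathbb E\|X_R^0\|^2\le nP$.

Finally, fix $L$ and $k$, and let $m\to\infty$. By (12), the rate $k\ell\log p/n$ is asymptotically at least
$$\frac{k}{k+2}\left[\frac{L}{L+1}\,r\log p-\Big(1+\frac1k\Big)\Big(\frac b2\log P+c\Big)\right].$$
When this is positive, $\ell$ grows linearly with $n$, so $\eta$ is exponentially small. The constant $c$ does not depend on $L$ or $k$, and $\log p\ge\frac12\log P-1$. Taking $L$ and $k$ large gives (13). ∎

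*Remark 2:* Let $b=0$ and $e\le d$ in a reciprocal network. Then (15) is within a constant of the capacity without an adversary [9]. With $d=e=1$, this covers any one Byzantine relay in any connected single-antenna network, including a relay that every route must cross. □

*Remark 3:* A power-limited coalition of relays with $t$ antennas in total is covered by $e=b=t$. For $t<d$, the message is delivered with perfect secrecy at $d-t$ degrees of freedom, whatever the coalition does. The one-way wired rate of [15] is $d-2t$. The converse (14) uses the adversary's freedom to choose its gains, so a particular known coalition may cost less. □

The constant in Theorem 3 depends on $H$. If exponentially small leakage is acceptable, we can give an explicit bound, using Theorem 3 to protect a low-rate control channel. Define
$$\bar C=\min_S\tfrac12\log\det\left(I+PH_S^{\to}(H_S^{\to})^T\right),\qquad s=\tfrac12\log\left(1+P\|H\|^2\right).$$

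*Theorem 4:* Let the network be reciprocal, with $b=0$, $e\ge1$ and $P>0$. Relax condition 3) to require that the views under any two messages be within total variation distance $2^{-\beta n}$. Then every rate below
$$\min\{\bar C,\ 2\bar C-es\}-4M \tag{16}$$
is achievable. The same codes meet this secrecy condition against a passive adversary that adaptively chooses a new $G$ at every channel use. The capacity without an adversary is at most $\bar C+M/2$.

*Proof:* See Appendix C. ∎

*Remark 4:* Consider a connected single-antenna network whose nonzero gains have magnitudes in $[1,\zeta]$. Then $\bar C\ge\frac12\log(1+P)$ and $\|H\|\le\zeta N$. For $e=1$, secrecy and detection therefore cost at most $\log(\zeta N)+4.5N$ bits at every power. □

## VII. CONCLUSION

We determined the secrecy capacity of every reciprocal full-duplex Gaussian network to within a constant independent of the power, against an adversary that captures relays, listens and jams through unknown gains. Perfect secrecy and keyless detection of all attacks are attained within this constant.

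Three questions remain open. The first is whether the constant can be made independent of the gains when $e=1$ and $b=0$. The second is the capacity of general half-duplex networks. The third is the non-reciprocal case with $d_{12}>d_1+d_2$, which [18] suggests is hard.

## APPENDIX A
## PROOF OF LEMMA 2

The first step is the rank formula of Anderson and Clements [22]; see [23] for its connection to network coding. For a generic matrix $D_v$,
$$\operatorname{rank}(A+BD_vC)=\min\left\{\operatorname{rank}\begin{bmatrix}A&B\end{bmatrix},\ \operatorname{rank}\begin{bmatrix}A\\C\end{bmatrix}\right\}. \tag{17}$$
The inequality $\le$ is clear. Suppose $A'=A+BD_vC$ has smaller rank than both matrices on the right. Then some column of $B$ lies outside the column space of $A'$, and some row of $C$ lies outside its row space. Changing the corresponding entry of $D_v$ increases the rank. This proves (17).

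Use subscripts for the rows and columns belonging to sets of nodes. By Schur complements,
$$M+\operatorname{rank}\big[(I-HD)^{-1}H\big]_{2,1}=\operatorname{rank}\begin{bmatrix}I-\sum_vH_{\cdot,v}D_vI_{v,\cdot}&H_{\cdot,1}\\ I_{2,\cdot}&0\end{bmatrix}.$$
Apply (17) to one relay at a time. Each relay either appends its columns of $H$ or appends its rows of $I$. The generic rank is therefore
$$\min_S\operatorname{rank}\begin{bmatrix}I&H_{\cdot,S}\\ I_{S^c,\cdot}&0\end{bmatrix}=M+d_1.$$
A generic $D$ also gives rank $d_2$ in the reverse direction.

Thus $[\operatorname{adj}(I-zHD)H]_{2,1}$ has a $d_1\times d_1$ submatrix $F_0(z)$ with $\varphi=\det F_0\ne0$. Its columns select the transmit antennas of node 1. Replacing $D$ by $\theta D$ replaces $\varphi(z)$ by $\varphi(\theta z)$. For small $\theta>0$, the required bound on $\|D\|$ holds and $\varphi$ has no zero on the unit circle. The same is true in the reverse direction.

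By (4),
$$\det(I-zHD)\,Y=\operatorname{adj}(I-zHD)\big(\sqrt P\,HE\xi+Z+J^0\big).$$
Node 2 forms the rows of this signal that correspond to $F_0$, removes the contribution of $y$, and applies $\operatorname{adj}F_0$. It obtains $\sqrt P\varphi x$ plus a fixed polynomial filter applied to $Z+J^0$.

Since $\deg\varphi\le M^2$, all of $\varphi x$ falls within the frame. By Parseval's identity, multiplication by $\varphi$ has a left inverse of norm at most $1/\min_{|z|=1}|\varphi(z)|$, for every $m$. Applying it gives $\hat x$. Node 1 obtains $\hat y$ in the same way. ∎

## APPENDIX B
## PROOF OF THE UPPER BOUND IN THEOREM 3

Let $W$ be uniform. Fix a cut $S$ with forward rank $\rho_1$ and backward rank $\rho_2$, and let the nodes on each side pool their information. After removing its own contribution and rotating coordinates, $S^c$ receives $\rho_1$ noisy linear functions of $X_S$, along with pure noise. Similarly, $S$ receives $\rho_2$ noisy linear functions of $X_{S^c}$. Call these the forward and backward *links*, with outputs $A_t$ and $B_t$. Each link input has average power at most $cP$. We include the pure noise in the private randomness of its receiver.

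The adversary captures no relay. It adds independent noise, uniform on $[-\sqrt P,\sqrt P]$, to $\min\{b,\rho_1\}$ forward links. This attack is $b$-limited. It also chooses $G$ to observe the inputs of $e$ unjammed links, or of all of them if there are fewer. Let $O_t$ be these observations plus fresh standard Gaussian noise. Secrecy gives $I(W;O^n)=o(n)$.

Let $U_t$ and $V_t$ be everything known to $S$ and $S^c$ after time $t$. As in secret key converses [25], we track $I_t=I(U_t;V_t\mid O^t)$, starting from $I_0=0$. Each entry of $O_t$ is a noisy function of $U_{t-1}$ alone or of $V_{t-1}$ alone, so $I(U_{t-1};V_{t-1}\mid O^t)\le I_{t-1}$. The chain rule then gives
$$\begin{aligned}I_t-I_{t-1}&\le I(U_{t-1};A_t\mid V_{t-1},O^t)+I(B_t;V_t\mid U_{t-1},O^t)\\&\le\sum_{\text{links}}\big[h(\text{output at time }t\mid O_t)-h(\text{noise})\big],\end{aligned}$$
where the noise of a link includes its jamming.

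An observed link contributes at most $1/2$, because its output differs from an entry of $O_t$ by a Gaussian of variance 2. For the other links, use the Gaussian entropy bound and Jensen's inequality over time. A jammed link contributes at most $c$ on average, since its noise has entropy at least $\log(2\sqrt P)$. Any remaining link contributes at most $\frac12\log P+c$.

By Fano's inequality, $nR\le I(W;O^n)+I_n+o(n)$. So if $b\le\rho_1$,
$$R\le[\rho_1+\rho_2-b-e]^+\tfrac12\log P+c. \tag{18}$$
Fano's inequality also gives $nR\le\sum_tI(W;A_t\mid V_{t-1})+o(n)$. The same entropy bounds, applied to the forward links only, yield
$$R\le[\rho_1-b]^+\tfrac12\log P+c. \tag{19}$$
If $b\ge d_1$, (19) proves (14). Otherwise $b\le\rho_1$ for every cut, and we minimize (18) and (19) over cuts. ∎

## APPENDIX C
## PROOF OF THEOREM 4

For the upper bound, write $A=H_S^{\to}$, and let $K$ be an input covariance with trace at most $MP$. Since $K\preceq P(I+K/P)$,
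$$\det(I+AKA^T)\le\det(I+K/P)\det(I+PAA^T)\le2^M\det(I+PAA^T).$$
The cut-set bound gives the claim.

For achievability, assume that (16) is positive. As $\bar C\le ds$, this implies $e<2d\le M$. Theorem 3 then gives a positive rate in either direction at some fixed power, and idle channel uses bring the average power below $P$. We thus have a *control channel* that sends $\nu$ bits in $O(\nu)$ uses. It delivers a wrong string with probability exponentially small in $\nu$. Without an attack, rejection is exponentially unlikely as well.

*1) An exchange code.* As in [12], each antenna adds artificial noise. Let $X=U+V$, where $V$ is fresh Gaussian noise of variance $\sigma^2=\min\{P/2,\|H\|^{-2}\}$. The network from $U$ to $Y$ has noise covariance at most $2I$.

Noisy network coding [26, Theorem 2], in its Gaussian form, lets the terminals exchange independent uniform messages at any common rate below the minimum of
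$$I(U_S;\hat Y_{S^c},Y_j\mid U_{S^c})-I(Y_S;\hat Y_S\mid U,\hat Y_{S^c},Y_j).$$
Here $S$ ranges over sets containing exactly one terminal, and $j$ is the other terminal.

Take independent $\mathcal N(0,P/2)$ inputs, and let $\hat Y$ be $Y$ plus standard Gaussian noise. Let $m_S$ be the number of antennas in $S$. The first term is at least $\bar C-\frac12\min\{m_S,M-m_S\}\log6$, and the second is at most $\frac12m_S\log3$. Their difference exceeds $\bar C-1.05M$. Put $R_0=\bar C-1.1M$.

Draw the codebooks at slightly lower power, and set an antenna's $U$ to zero whenever it would exceed its energy budget. In a frame of length $m$, we then have $\|U\|^2\le mMP/2$ on the honest antennas, under any attack.

We can also make the error exponentially small. Repeat a fixed code with small error $\varepsilon'$, under outer codes that correct a fraction $2\varepsilon'$ of their symbols. Uniform dithers on these symbols make the inner errors independent. Apply Hoeffding's inequality and fix the dithers by averaging. The loss in rate can be made arbitrarily small. We obtain a code that exchanges uniform strings $S_1,S_2$ of $mR_0$ bits each.

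*2) Guessing the strings.* At time $t$, the adversary sees a projection of the honest signal $U(t)+V(t)$ onto at most $e$ dimensions, chosen from its past view. Append independent noise coordinates if necessary. Given the entire past, the observation is then $\mathcal N(u(t),\sigma^2I_e)$, with $\sum_t\|u(t)\|^2\le mMP/2$.

Put $\sigma_1^2=\sigma^2+MP/(2e)$. The ratio of this density to that of $\mathcal N(0,\sigma_1^2I_e)$ is everywhere at most
$$(\sigma_1/\sigma)^e\exp\left(\frac{\|u(t)\|^2}{2(\sigma_1^2-\sigma^2)}\right).$$
The product of these bounds over a frame is at most $2^{m\lambda}$, where
$$\lambda=\frac e2\log\Big(1+\frac{MP}{2e\sigma^2}\Big)+\frac e{2\ln2}\le es+1.45M.$$
The inequality uses $P/(2\sigma^2)\le2^{2s}$ and $e\le M$.

Consider the experiment in which each observation is instead drawn independently from $\mathcal N(0,\sigma_1^2I_e)$, and the projection of $V(t)$ is set to match it. In that experiment, the view is independent of $(S_1,S_2)$. Every event is at most $2^{m\lambda}$ times as likely in the real experiment. So the adversary guesses uniform strings $(S_1,S_2)$ with probability at most $2^{m(\lambda-2R_0)}$.

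*3) The protocol.* Choose $R<\min\{R_0,\,2R_0-\lambda-\varepsilon\}$. Node 1 privately draws a Toeplitz hash function $g$ with $mR$ output bits, which is described by $O(m)$ bits. The message is $(W_1,\dots,W_L)$, with $mR$ bits in each part.

In each frame $j=0,\dots,L$, the terminals exchange $S_1$ and $S_2$. Node 2 then sends a fingerprint of $(\hat S_1,S_2)$ over the control channel. The fingerprint consists of a random point of a field of size $2^{\varepsilon m}$ and the value there of the polynomial representing the pair. The check passes if node 1 receives a fingerprint matching $(S_1,\hat S_2)$. Node 1 sets $K_j=g(S_1,\hat S_2)$.

All bits of $S_1$ and $S_2$ are fresh and uniform, with one exception. If the check of frame $j-1$ passed, the first $mR$ bits of $S_1$ in frame $j$ are $W_j\oplus K_{j-1}$.

At the end, node 1 uses the control channel to send $g$ and a bit stating whether all checks passed. Node 2 decrypts if so, and rejects otherwise. Except with exponentially small probability, no control string is altered, and a passed check means that the two pairs agree. This proves detection.

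*4) Secrecy and reliability.* Let $\mathcal H_j$ be the experiment in which $S_1$ is entirely fresh in frames $0,\dots,j$. Then $\mathcal H_0$ is the real protocol, and $\mathcal H_L$ does not involve the message.

In $\mathcal H_j$, let $\mathcal V$ be the view through frame $j$, together with the fingerprints and check outcomes so far. The control signals are generated from the fingerprints and fresh randomness. So the pair $(S_1,S_2)$ of frame $j$ can be guessed from $\mathcal V$ with probability at most $\chi=2^{m(\lambda-2R_0+\varepsilon)+1}$. Also, $g$ is independent of $(S_1,S_2,\mathcal V)$.

By the generalized leftover hash lemma [27, Lemma 2.4], replacing $g(S_1,S_2)$ by an independent uniform string changes the distribution of $(\mathcal V,g,g(S_1,S_2))$ by at most $\frac12\sqrt{2^{mR}\chi}$ in total variation. This is exponentially small.

All later transmissions are generated from $\mathcal V$, $g$, $K_j$, the message and fresh randomness. The key $K_j$ is used only if the check passed, and then it equals $g(S_1,S_2)$ outside an event of exponentially small probability. Hence $\mathcal H_j$ and $\mathcal H_{j+1}$ give exponentially close distributions to the view and the later frames.

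Summing over $j$ proves secrecy. It also shows that the strings in each real frame are exponentially close to uniform, which proves reliability. The argument does not use secrecy of the control channel, and Step 2 allows $G$ to vary. It therefore covers the passive adversary with varying $G$ as well.

The total length is $(L+1)m(1+O(\varepsilon))+O(m)$. Taking $\varepsilon$ small and $L$ large achieves every rate below $\min\{R_0,2R_0-\lambda\}$, which is at least (16). ∎
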